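\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[]{Logarithmic bounds for differences of two harmonic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Graham asked how close a sum of consecutive reciprocals can come to 1. We prove that, for every $\delta>0$, all large $n$ and all $m \geq n$,
$$ \left| \sum_{\ell=n}^{m} \frac{1}{\ell} - 1 \right| \geq \frac{1}{n^2 (\log n)^{2+\delta}}.$$
They had suggested the much weaker bound $n^{-2-\delta}$. The estimate is optimal up to the power of the logarithm: we show that the sum exceeds 1 by at most $n^{-2}(\log n)^{-4/3+\delta}$ infinitely often, which improves the exponent $5/4$ of Lim and Steinerberger. The lower bound combines the continued fraction of $\coth(1/2)$ with a second-order irrationality measure for $\sinh(1)$. For the upper bound we extend Zaharescu's inequality $\|\alpha d^2\| \leq d^{-2/3+\delta}$ to arbitrary arithmetic progressions, using the sign rank of Hadamard matrices as a zero estimate.
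\end{abstract}

\maketitle

\section{Sums of Consecutive Reciprocals}
\subsection{Introduction.} This paper is about the following question of Erd\H{o}s and Graham \cite[p.~41]{erd}, which is Problem $\#314$ in Bloom's collection \cite{bloom}.
\begin{quote}
\textit{Add up $1/n, 1/(n+1), \dots$ until the sum first reaches 1, and let $\varepsilon_n \geq 0$ be the amount by which it overshoots. What is the smallest order of magnitude that $\varepsilon_n$ attains?}
\end{quote}

They made two predictions: that $\liminf n^2 \varepsilon_n = 0$, and that $n^{2+\delta}\varepsilon_n \to \infty$ for each $\delta>0$. Lim and Steinerberger \cite{ls} proved the first one. They also found infinitely many sums within $n^{-2}(\log n)^{-5/4+\delta}$ of 1. They left the second prediction open and gave a heuristic reason to expect much more, namely that one can never gain more than a power of $\log n$ over $n^{-2}$. We prove that this is so. For every $\delta>0$ and all sufficiently large $X$,
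\begin{equation}\label{eq:main}
\frac{1}{(\log X)^{2+\delta}} \leq \min_{2 \leq n \leq X} n^2 \varepsilon_n \leq \frac{1}{(\log X)^{4/3-\delta}}.
\end{equation}

\subsection{A lower bound.}
The argument works for the targets $2, 1, 2/3, 1/2, \dots$, and gives a weaker conclusion for every rational target.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $x = 2/s$ with $s \in \N$, and let $\delta>0$. For all sufficiently large $n$ and all $m \geq n$,
$$ \left| \sum_{\ell=n}^{m} \frac{1}{\ell} - x \right| \geq \frac{1}{n^2 (\log n)^{2+\delta}}.$$
For an arbitrary rational $x>0$, the same holds with $n^{-2-\delta}$ on the right.
\end{theorem}

Since $\varepsilon_n > 0$ for $n \geq 2$ by a theorem of K\"ursch\'ak \cite{kur}, this gives the first inequality in \eqref{eq:main}.

The difficulty is as follows. A sum that is exceptionally close to 1 produces a fraction $p/q$ whose distance from $\sinh(1)/3$ is of order $q^{-2}$. Every irrational number has such approximations, so an irrationality exponent cannot exclude them. What is exceptional is that the error, multiplied by $q^2$, is very close to one particular constant. The next result says that this does not happen.

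\begin{theorem}[Second-order approximation]\label{thm:second}
Let $x>0$ be rational, let $\alpha, \gamma \in \Q(e^x)$ with $\alpha \notin \Q$, and let $\delta>0$. Only finitely many $(p,q) \in \Z \times \N$ satisfy
$$ \left| q(p - \alpha q) - \gamma \right| < q^{-\delta}.$$
\end{theorem}

We apply this at the scale $q \asymp \log n/\log\log n$, which is why only a logarithm is lost in Theorem \ref{thm:lower}.

\subsection{An upper bound.}
In the other direction we improve the exponent $5/4$. The sums that we find lie above the target, and they occur at every scale.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $x = 2/s$ with $s \in \N$, and let $\delta>0$. For every sufficiently large $X$ there are $2 \leq n \leq X$ and $m \geq n$ with
$$ 0 < \sum_{\ell=n}^{m} \frac{1}{\ell} - x \leq \frac{1}{n^2 (\log X)^{4/3-\delta}}.$$
\end{theorem}

As in \cite{ls}, one has to make $\alpha d^2$ close to an integer $K$, where $d$ and $K$ lie in prescribed residue classes. Exponential sums give $|\alpha d^2 - K| \leq d^{-1/2+\delta}$, see \cite[Lemma 7]{ls}. Without the congruence conditions, Zaharescu \cite{zah} obtained the exponent $2/3$. We reach his exponent for every irrational number and all residue classes.

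\begin{theorem}[Squares in progressions]\label{thm:squares}
Let $\alpha$ be irrational, let $h \in \N$, $a, a' \in \Z$ and $\delta>0$. There are infinitely many $(d,K) \in \N \times \Z$ with $d \equiv a \pmod h$, $K \equiv a' \pmod h$ and
$$ d^{-2/3} \leq \alpha d^2 - K \leq d^{-2/3+\delta}.$$
More precisely, if $P/Q > \alpha$ is a convergent of $\alpha$ and $Q$ is sufficiently large, then there is such a pair with $Q^{3/4} \leq d \leq Q^{3/4+\delta}$.
\end{theorem}

We do not determine the exact power of the logarithm. In \S\ref{sec:exact} we express it through a single Diophantine exponent of $3/\sinh(1)$, and this suggests that it is $3/2$.

\subsection{Related results}
The reduction of the problem to the quantity $\alpha d^2 - K$ is due to Lim and Steinerberger \cite{ls}; we need it with one more term. For $\gamma=0$, Theorem \ref{thm:second} says that $\alpha$ has irrationality exponent 2. For values at rational points of $E$-functions with rational coefficients, such as $\sinh(1)$, that statement was announced by Chudnovsky \cite{chud}, proved under additional hypotheses by Zudilin \cite{zud} and proved in general by Fischler and Rivoal \cite{fr}. We use Chudnovsky's idea of graded Pad\'e approximation, together with a choice of subspace by slopes in the manner of Faltings and W\"ustholz \cite{fw}. The outcome, Lemma \ref{lem:relation}, is an analogue of the parametric form of Schmidt's subspace theorem \cite{schmidt}. We apply it to a vector of monomials, as Corvaja and Zannier \cite{cz} do with Schmidt's theorem.

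The exponent $1/2$ for small values of $\|\alpha d^2\|$ goes back to Heilbronn \cite{heil} and Danicic \cite{dan}. Our proof of Theorem \ref{thm:squares} starts from Zaharescu's idea \cite{zah} of passing to a quadratic congruence and making it linear by a modular square root. The new part is the control of the resulting lattice in Lemma \ref{lem:balanced}.

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:second}}
\subsection{Outline} Fix $x>0$; implicit constants may depend on $x$. For $m \geq n \geq 1$ we write
$$ E = \sum_{\ell=n}^m \frac{1}{\ell} - x, \qquad A = m+n, \qquad B = m-n+1, \qquad N = 2n-1,$$
and we use the constants
$$ \xi = \coth\frac{x}{2}, \qquad \beta = \frac{\sinh x}{6}, \qquad \theta = \frac{3x}{\sinh x}.$$
There are three steps.
\begin{enumerate}
\item \textit{Asymptotics.} The number $N^2E$ is essentially a constant multiple of $B(\xi B - A) - \beta$.
\item \textit{Continued Fractions.} If $x=2/s$ and $N^2E$ is small, then $(A,B)$ is $d$ times the $k$-th convergent of $\xi$. With $K = 2k+3$, the number $K^2N^2E$ is then essentially a constant multiple of $K(\theta d^2 - K) - x^2/2$. This has the same shape as before, but the variables are logarithmic in $n$.
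\item \textit{Linear Relations.} If $q(p-\alpha q) - \gamma$ is polynomially small, then the vector $(1,q^2,pq,p^2)$ satisfies a fixed linear relation. This can only happen finitely often when $\alpha$ is transcendental.
\end{enumerate}

\subsection{Part 1. Asymptotics.}

\begin{lemma}\label{lem:asymp}
Suppose that $n$ is large and that $N^2|E| \leq 1$ or $|B(\xi B - A) - \beta| \leq 1$. Then $B \asymp N$ and
$$ N^2 E = 2e^{-x}\big( B(\xi B - A) - \beta \big) + \mathcal{O}(N^{-2}).$$
\end{lemma}
\begin{proof}
Put $M = 2m+1$ and $D = \xi B - A$. The expansion of the harmonic number $H_m$ in powers of $1/(m+1/2)$, see \cite{dw}, gives
\begin{equation}\label{eq:expansion}
E = \log\frac{M}{N} - x + \frac{1}{6M^2} - \frac{1}{6N^2} + \mathcal{O}(N^{-4}).
\end{equation}
From $M = A+B$ and $N = A-B$ we get
$$ M - e^x N = (e^x-1)D \qquad \mbox{and} \qquad N = \frac{2B}{e^x-1} - D.$$
Under the first hypothesis $\log(M/N) = x + \mathcal{O}(N^{-2})$, so $D = \mathcal{O}(1/N)$. Under the second one $D = \mathcal{O}(1/B)$. In both cases it follows that $B \asymp N$ and $D = \mathcal{O}(1/N)$. Hence $M/N = e^x + \mathcal{O}(N^{-2})$, and \eqref{eq:expansion} becomes
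$$ N^2 E = e^{-x} N(M - e^xN) + \frac{e^{-2x}-1}{6} + \mathcal{O}(N^{-2}).$$
It remains to insert $N(M-e^xN) = 2BD - (e^x-1)D^2 = 2BD + \mathcal{O}(N^{-2})$.
\end{proof}

\subsection{Part 2. Continued Fractions.}
In this part $x = 2/s$, so that $\theta = 1/(s\beta)$ and
$$ 0 < \beta \leq \frac{\sinh 2}{6} < \frac23.$$
We have Euler's continued fraction
$$ \xi = \coth(1/s) = [a_0; a_1, a_2, \dots], \qquad a_k = (2k+1)s.$$
Let $p_k/q_k = [a_0; a_1, \dots, a_k]$ and $K = 2k+3$. The standard formula for the error of a convergent reads $q_k(\xi q_k - p_k) = (-1)^k/\Lambda_k$, where
\begin{align*}
\Lambda_k &= a_{k+1} + [0; a_{k+2}, a_{k+3}, \dots] + [0; a_k, \dots, a_1] \\
&= sK + \frac{1}{s(K+2)} + \frac{1}{s(K-2)} + \mathcal{O}(K^{-3}) = s\left( K + \frac{x^2}{2K} + \mathcal{O}(K^{-3}) \right).
\end{align*}

\begin{lemma}\label{lem:cf}
Let $x = 2/s$.
\begin{enumerate}
\item If $B$ is large and $0 < B(\xi B - A) < 2/3$, then $(A,B) = (dp_k, dq_k)$ for some even $k$ and some $d \in \N$ with $d^2 < \Lambda_k$. Here $k \to \infty$ as $B \to \infty$.
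\item If $(A,B) = (dp_k, dq_k)$, where $k$ is even and large and $d^2 < \Lambda_k$, then $\log n \asymp K \log K$ and
\begin{equation}\label{eq:key}
N^2 E = \frac{2e^{-x}\beta + o(1)}{K} \left( \theta d^2 - K - \frac{x^2}{2K} + \mathcal{O}(K^{-3}) \right).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose $k$ with $q_k \leq B < q_{k+1}$. Clearly $A/B \neq p_{k+1}/q_{k+1}$. Suppose that also $A/B \neq p_k/q_k$. Then, for $j = k$ and $j = k+1$,
$$ 1 \leq |Aq_j - Bp_j| \leq q_j |\xi B - A| + B|\xi q_j - p_j| \leq \frac{2q_j}{3B} + \frac{B}{q_{j+1}}.$$
Since $q_{j+1}/q_j \to \infty$, the case $j=k+1$ gives $B \leq (2/3+o(1))q_{k+1}$. For $j=k$ the right-hand side is a convex function of $B$, and it equals $2/3+o(1)$ at both ends of the range $q_k \leq B \leq (2/3+o(1))q_{k+1}$. This is a contradiction. Thus $(A,B) = (dp_k,dq_k)$, and the other claims follow from $B(\xi B - A) = (-1)^k d^2/\Lambda_k$.

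For (2), we have $0 < B(\xi B - A) < 1$, so Lemma \ref{lem:asymp} applies. As $q_k$ lies between $a_1 \cdots a_k$ and $(a_1+1)\cdots(a_k+1)$, we get $\log n \asymp \log (dq_k) \asymp K \log K$. In particular the error $\mathcal{O}(N^{-2})$ in Lemma \ref{lem:asymp} is $\mathcal{O}(K^{-4})$. Now \eqref{eq:key} follows from
\[ B(\xi B - A) - \beta = \frac{d^2}{\Lambda_k} - \beta = \frac{s\beta}{\Lambda_k}\left( \theta d^2 - \frac{\Lambda_k}{s} \right). \qedhere \]
\end{proof}

\subsection{Part 3. Linear Relations.}
We need Siegel's lemma \cite{schmidt}: a system of $I$ homogeneous linear equations in $J > I$ unknowns, with integer coefficients of size at most $H \geq 1$, has a nonzero integer solution of size at most $(JH)^{I/(J-I)}$.

\begin{lemma}\label{lem:relation}
Let $x>0$ be rational. Let $\mathbf{a}_1(y), \dots, \mathbf{a}_r(y) \in \Z[y]^r$ be linearly independent over $\Q(y)$, and let $c_1, \dots, c_r$ be real numbers with negative sum. There is a nonzero $\mathbf{b} \in \Z^r$ with the following property. If $Q$ is sufficiently large and
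$$ \mathbf{v} = t_1 \mathbf{a}_1(e^x) + \dots + t_r \mathbf{a}_r(e^x) \in \Z^r$$
for some real numbers $t_i$ with $|t_i| \leq Q^{c_i}$, then $\mathbf{b} \cdot \mathbf{v} = 0$.
\end{lemma}

\begin{proof}
We construct rational vectors whose inner product with $\mathbf{v}$ is too small to be nonzero, and show that their span contains a fixed vector.

\medskip
\textit{Step 1. A subspace of minimal slope.} Fix $\kappa$ such that all $\kappa_i = \kappa + c_i$ are positive. Let $h$ bound the degrees of the $\mathbf{a}_i$. Since $\sum \kappa_i < r\kappa$, we can fix $L \in \N$ with
\begin{equation}\label{eq:L}
(L+h)(\kappa_1 + \dots + \kappa_r) < rL\kappa.
\end{equation}
Let $W$ be the $\Q$-vector space of all $\mathbf{w} \in \Q[y]^r$ of degree less than $L$. For $1 \leq i \leq r$ and $0 \leq l < L+h$, let $\lambda_{i,l}(\mathbf{w})$ be the coefficient of $y^l$ in $\mathbf{w}(y) \cdot \mathbf{a}_i(y)$. We give the pair $(i,l)$ the weight $\kappa_i$. The linear forms $\lambda_{i,l}$ have no common zero in $W$ other than $0$, because the $\mathbf{a}_i$ are independent.

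Call a nonzero subspace $U \subset W$ \textit{graded} if it has a basis consisting of monomials $\mathbf{b}y^j$ with $\mathbf{b} \in \Z^r$. A \textit{frame} for $U$ is a set of pairs $(i,l)$ whose forms $\lambda_{i,l}$ restrict to a basis of the dual of $U$. Let $w(U)$ be the largest total weight of a frame, and call $w(U)/\dim U$ the \textit{slope} of $U$. Only finitely many slopes occur. By \eqref{eq:L}, the slope of $W$ is less than $\kappa$.

Let $\mu$ be the least slope, so $0<\mu<\kappa$. Among the graded subspaces of slope $\mu$, fix one of least dimension and call it $U$. Let $\mathbf{b}_1 y^{j_1}, \dots, \mathbf{b}_u y^{j_u}$ be a monomial basis of $U$. Fix $\rho > \mu$ so close to $\mu$ that every proper graded subspace of $U$ has slope greater than $\rho$, and that
\begin{equation}\label{eq:rho}
\rho + \eta < \kappa, \qquad \mbox{where} \quad \eta = u(\rho-\mu).
\end{equation}
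Nothing so far depends on $Q$. We will show that $\mathbf{b} = \mathbf{b}_1$ works.

\medskip
\textit{Step 2. The auxiliary function.} Let $T$ be the integer with $T^T \leq Q < (T+1)^{T+1}$. We write $C$ for constants independent of $Q$, so that $T^T = Q^{1+o(1)}$ and $C^T = Q^{o(1)}$. Consider the function with values in $U \otimes \R$
$$ \mathbf{g}(z) = \sum_{k=1}^u P_k(z) e^{-j_k z}\, \mathbf{b}_k y^{j_k}, \qquad P_k(z) = \sum_{0 \leq \nu \leq \rho T} \pi_{k,\nu} \frac{z^\nu}{\nu!},$$
where the $\pi_{k,\nu}$ are unknown integers. Put $F_{i,l}(z) = \lambda_{i,l}(\mathbf{g}(z))$. We want
\begin{equation}\label{eq:vanish}
F_{i,l}^{(\sigma)}(0) = 0 \qquad \mbox{for} \quad 0 \leq \sigma < \kappa_i T.
\end{equation}
Impose this for the pairs $(i,l)$ in a frame of largest weight. That gives at most $u\mu T + u$ equations in at least $u \rho T$ unknowns. The $\sigma$-th derivative of $z^\nu e^{-jz}/\nu!$ at $0$ is $\binom{\sigma}{\nu}(-j)^{\sigma-\nu}$ if $\sigma \geq \nu$ and is $0$ otherwise, so it is an integer of size at most $L^\sigma$. By Siegel's lemma there is a nonzero solution with $|\pi_{k,\nu}| \leq C^T$. For this solution
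\begin{equation}\label{eq:size}
|F_{i,l}^{(\sigma)}(0)| \leq C^T L^\sigma \qquad \mbox{for all } i, l, \sigma.
\end{equation}

In fact \eqref{eq:vanish} now holds for every pair $(i,l)$. The restriction of $\lambda_{i,l}$ to $U$ is a linear combination of the forms in our frame. Only forms of weight at least $\kappa_i$ can occur in it, since otherwise an exchange would produce a frame of larger weight.

\medskip
\textit{Step 3. The zero estimate.} We claim that, for large $T$, the vectors
\begin{equation}\label{eq:span}
\mathbf{g}^{(\tau)}(x), \qquad 0 \leq \tau \leq \eta T + u^2 + u,
\end{equation}
span $U \otimes \R$. Write $\mathbf{g}(z) = \sum_j e^{-jz} \mathbf{P}_j(z) y^j$ with $\mathbf{P}_j \in \Q[z]^r$. Let $U'$ be the span of all $\mathbf{c}y^j$, where $\mathbf{c}$ is a coefficient of $\mathbf{P}_j$. This is a graded subspace of $U$, of dimension $u'$ say, and $\mathbf{g}$ takes its values in $U' \otimes \R$.

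In a monomial basis of $U'$, each coordinate of $\mathbf{g}$ is a rational polynomial of degree at most $\rho T$ times some $e^{-jz}$. By the definition of $U'$, the polynomials that belong to the same $j$ are linearly independent. Hence all $u'$ coordinate functions are linearly independent. Their Wronskian is therefore $\Delta(z)e^{-Jz}$, where $J$ is an integer and $\Delta$ is a nonzero polynomial with
$$ \deg \Delta \leq u'\rho T.$$
A linear change of coordinates multiplies the Wronskian by a nonzero constant. If we use a frame of largest weight for $U'$ as coordinates, then \eqref{eq:vanish} gives
$$ \operatorname{ord}_0 \Delta \geq w(U')T - u^2.$$
So the slope of $U'$ is at most $\rho + u^2/T$. As there are finitely many slopes, the choice of $\rho$ forces $U'=U$ once $T$ is large. Since $x \neq 0$, we conclude that
$$ \operatorname{ord}_x \Delta \leq \deg \Delta - \operatorname{ord}_0 \Delta \leq \eta T + u^2.$$
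Some derivative of the Wronskian of order at most $\eta T + u^2$ is thus nonzero at $x$. That derivative is a sum of determinants formed from the vectors \eqref{eq:span}, and the claim follows.

\medskip
\textit{Step 4. Specialization.} The substitution $y = e^x$ is a linear map $U \otimes \R \to \R^r$. It cancels the exponentials in the vectors \eqref{eq:span} and sends them to
$$ \mathbf{p}_\tau = \sum_{k=1}^u \left( \Big(\frac{d}{dz} - j_k\Big)^{\tau} P_k \right)(x) \; \mathbf{b}_k \in \Q^r.$$
By Step 3, $\mathbf{b}_1$ lies in the real span of the $\mathbf{p}_\tau$. If $x_0$ is the denominator of $x$, then all $\mathbf{p}_\tau$ have the common denominator
$$ \lfloor \rho T \rfloor! \; x_0^{\lfloor \rho T \rfloor} \leq Q^{\rho+o(1)}.$$
On the other hand, Taylor's formula together with \eqref{eq:vanish} and \eqref{eq:size} gives
$$ |F_{i,l}^{(\tau)}(x)| \leq C^T L^\tau \sum_{\sigma \geq \max(0,\, \kappa_i T - \tau)} \frac{(Lx)^\sigma}{\sigma!} \leq C^T L^\tau\, T^{\tau - \kappa_i T} e^{LxT} \leq Q^{\eta - \kappa_i + o(1)}.$$
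Since $\mathbf{p}_\tau \cdot \mathbf{a}_i(e^x) = \sum_l e^{lx} F_{i,l}^{(\tau)}(x)$, we obtain
$$ |\mathbf{p}_\tau \cdot \mathbf{v}| \leq \sum_{i=1}^r Q^{c_i + \eta - \kappa_i + o(1)} = Q^{\eta - \kappa + o(1)}.$$
By \eqref{eq:rho}, this is less than the reciprocal of the common denominator. Hence $\mathbf{p}_\tau \cdot \mathbf{v} = 0$ for every $\tau$ in \eqref{eq:span}, and so $\mathbf{b}_1 \cdot \mathbf{v} = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
\begin{proof}
Suppose that there are infinitely many solutions. Then $q \to \infty$ along them. Put $f = p - \alpha q$ and $w = qf - \gamma$, so that $|w| < q^{-\delta}$ and $f = \mathcal{O}(1/q)$. We have the identity
$$ (1, q^2, pq, p^2) = (1, 0, \gamma, 2\alpha\gamma) + q^2 (0, 1, \alpha, \alpha^2) + w\,(0,0,1,2\alpha) + f^2 (0,0,0,1).$$
The number $e^x$ is transcendental, so we may regard $\alpha$ and $\gamma$ as rational functions of $y = e^x$. After multiplication by a common denominator, the four vectors on the right become elements of $\Z[y]^4$, and they are independent because they form a triangular matrix. Their coefficients are $\mathcal{O}(1)$, $\mathcal{O}(q^2)$, $\mathcal{O}(q^{-\delta})$ and $\mathcal{O}(q^{-2})$. We apply Lemma \ref{lem:relation} with $Q = q$ and
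$$ (c_1,c_2,c_3,c_4) = (0, 2, -\delta, -2) + \frac{\delta}{5}(1,1,1,1).$$
It provides fixed integers $b_1, \dots, b_4$, not all zero, such that
$$ b_1 + b_2 q^2 + b_3 pq + b_4 p^2 = 0$$
for all solutions with $q$ large. Dividing by $q^2$ and passing to the limit gives $b_2 + b_3\alpha + b_4\alpha^2 = 0$. But $\alpha$ is a nonconstant rational function of $e^x$ and is therefore transcendental. Hence $b_2 = b_3 = b_4 = 0$ and then $b_1 = 0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
\begin{proof}
We may assume that $\delta<1$. Let $x = 2/s$ and suppose that $|E| < n^{-2}(\log n)^{-2-\delta}$ for a sequence of pairs $(m,n)$ with $n \to \infty$. By Lemma \ref{lem:asymp}, $B \to \infty$ and $B(\xi B - A) \to \beta \in (0,2/3)$. Both parts of Lemma \ref{lem:cf} therefore apply. Since $K \ll \log n$, formula \eqref{eq:key} gives
$$ \left| K\left( d^2 - \frac{K}{\theta} \right) - \frac{x^2}{2\theta} \right| \ll K^2 N^2 |E| + K^{-2} \ll K^{-\delta},$$
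where $K \to \infty$. The numbers $1/\theta = \sinh(x)/(3x)$ and $x^2/(2\theta)$ are irrational elements of $\Q(e^x)$. This contradicts Theorem \ref{thm:second}, applied with $\delta/2$ and $(p,q) = (d^2,K)$.

Now let $x>0$ be any rational number, and suppose that $|E| < n^{-2-\delta}$ with $n$ large. Lemma \ref{lem:asymp} gives $B \asymp n$ and $|B(A - \xi B) + \beta| \ll B^{-\delta}$. By Theorem \ref{thm:second} with $\alpha = \xi$ and $\gamma = -\beta$, this has only finitely many solutions.
\end{proof}

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:squares}}
Let $b/q$ be a good approximation to $\alpha$, and suppose that $b\lambda^2 \equiv t \pmod q$ for a small integer $t$. On the lattice of all $(d,y)$ with $d \equiv \lambda y \pmod q$, the number $K = (bd^2 - ty^2)/q$ is an integer, and
\begin{equation}\label{eq:form}
\alpha d^2 - K = \frac{(q\alpha - b)d^2 + ty^2}{q}.
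\end{equation}
Minkowski's theorem gives a nonzero lattice point with $|d| \leq q^{3/4}$ and $|y| \leq q^{1/4}$, at which \eqref{eq:form} is at most about $q^{-1/2}$. This is the origin of the exponent $2/3$.

To prescribe residue classes we need two independent points of about this size. Equivalently, the lattice must not contain a much shorter vector. We cannot guarantee this for any one lattice. Instead we multiply $\lambda$ by square roots of small integers and show that the resulting lattices cannot all contain a short vector.

\subsection{A nonvanishing lemma.}
The following theorem of Forster \cite{forster} is the main input. If a real $J \times J$ matrix has entries of the same signs as a Hadamard matrix, then its rank is at least $\sqrt{J}$. We pass from zero patterns to sign patterns by squaring, a standard device in communication complexity (see \cite[Appendix B]{hm}).

\begin{lemma}\label{lem:nonvanish}
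Let $k \geq 1$ and $V = \F_2^{4k}$. Let $Z \subset \C^V$ be an algebraic set of dimension less than $2^k$. There is a constant $C(Z)$ with the following property. If $G$ is a finite vector space over $\F_2$, if $u: G \to \C$ is injective, and if $\phi: V \to G$ is a uniformly random linear map, then
$$ \mathbb{P}\left( u \circ \phi \in Z \right) \leq \frac{C(Z)}{|G|}.$$
\end{lemma}
\begin{proof}
We use induction on $\dim Z$, starting from the empty set, and we may assume that $Z$ is irreducible. Let $X_v$, $v \in V$, be the coordinate functions, viewed as elements of the function field $\C(Z)$. For $a \in V$ let $F_a$ be the subfield generated over $\C$ by the $X_v$ with $a \cdot v = 0$.

We claim that there are $a, v \in V$ with $a \cdot v = 1$ such that $X_v$ is algebraic over $F_a$. Suppose not. We are in characteristic zero, so whenever $a \cdot v = 1$ there is a derivation of $\C(Z)$ that vanishes on $F_a$ but not on $X_v$. Taking a generic linear combination of these, we obtain for each $a$ a derivation $\partial_a$ over $\C$ (with $\partial_0 = 0$) such that
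$$ \partial_a X_v = 0 \quad \Longleftrightarrow \quad a \cdot v = 0.$$
The derivations of $\C(Z)$ over $\C$ form a $\C(Z)$-vector space of dimension $\dim Z$. So the matrix $(\partial_a X_v)$ has rank at most $\dim Z$. Evaluating it at a general point of $Z$ gives a complex matrix $(M_{a,v})$ with the same zero pattern and with rank at most $\dim Z$. For small $\varepsilon>0$, the number $\varepsilon - |M_{a,v}|^2$ has the sign $(-1)^{a \cdot v}$, and these numbers form a matrix of rank at most $(\dim Z)^2 + 1 < 4^k = \sqrt{|V|}$. This contradicts Forster's theorem and proves the claim.

For such $a$ and $v$ there is a relation $\sum_{j=0}^{J} A_j X_v^j = 0$ on $Z$, where the $A_j$ are polynomials in the coordinates indexed by $a^{\perp}$ and $A_J$ does not vanish identically on $Z$. The set $Z' = Z \cap \{A_J = 0\}$ has smaller dimension and is covered by the induction hypothesis. Now condition on the restriction of $\phi$ to $a^\perp$. This fixes the values of the $A_j$ at $u \circ \phi$, while $\phi(v)$ is still uniformly distributed in $G$. If $u \circ \phi \in Z \setminus Z'$, then $u(\phi(v))$ is a root of a fixed nonzero polynomial of degree $J$. Since $u$ is injective, this has probability at most $J/|G|$.
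\end{proof}

\subsection{A lattice without short vectors.}
Given integers $r_1, \dots, r_\Gamma$ and $\sigma_1, \dots, \sigma_\Gamma$, and a vector $g \in \F_2^\Gamma$, we write
$$ r_g = \prod_{i:\, g_i = 1} r_i \qquad \mbox{and} \qquad \sigma_g = \prod_{i:\, g_i = 1} \sigma_i.$$

\begin{lemma}\label{lem:balanced}
For every $0<\eta<1/4$ there is $\Gamma \in \N$ with the following property. Let $r_1, \dots, r_\Gamma > 1$ be pairwise coprime squarefree integers. Let $q$ be coprime to $2r_1 \cdots r_\Gamma$ and sufficiently large in terms of $\eta$ and the $r_i$, and suppose that $\sigma_i^2 \equiv r_i \pmod q$. Let $\lambda$ be coprime to $q$, and let $D, Y \geq 1$ satisfy $DY \leq q^{1-2\eta}$. Then, for some $g \in \F_2^\Gamma$, the only integer solution of
\begin{equation}\label{eq:short}
d \equiv \lambda \sigma_g y \pmod q, \qquad |d| \leq D, \qquad |y| \leq Y
\end{equation}
is $d=y=0$.
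\end{lemma}
\begin{proof}
We first construct auxiliary polynomials, by the counting argument familiar from Roth's theorem. Let $R = 2^k$, $V = \F_2^{4k}$ and $\nu = \lceil (1-\eta)R/2 \rceil$. For each $S \subset V$ with $|S| = R$ we want a nonzero polynomial $P_S \in \Z[X_v : v \in S]$ such that
\begin{enumerate}
\item $P_S$ is homogeneous of degree $R/2$ and has degree at most 1 in each variable,
\item $P_S$ vanishes to order at least $\nu$ at $(\chi(v))_{v \in S}$ for each of the $R^4$ characters $\chi: V \to \{\pm 1\}$.
\end{enumerate}
There are $\binom{R}{R/2} \geq 2^R/(R+1)$ coefficients. By Hoeffding's inequality, the number of linear conditions is at most
$$ R^4 \sum_{j < (1-\eta)R/2} \binom{R}{j} \leq R^4\, 2^R e^{-\eta^2 R/2}.$$
So the $P_S$ exist once $k$ is large in terms of $\eta$, and we fix them. Let $Z \subset \C^V$ be their common zero set. Any $R$ coordinates satisfy a nontrivial polynomial relation on $Z$, so $\dim Z < R$. Choose $\Gamma$ with $2^\Gamma > C(Z)$, where $C(Z)$ is the constant in Lemma \ref{lem:nonvanish}, and put $G = \F_2^\Gamma$. All of this depends only on $\eta$.

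Suppose that \eqref{eq:short} has a nonzero solution $(d_g,y_g)$ for every $g \in G$. Since $D, Y < q$ and $\lambda\sigma_g$ is coprime to $q$, both $d_g$ and $y_g$ are nonzero. The $r_g$ are distinct squarefree integers, so their square roots are linearly independent over $\Q$. In particular
$$ u(g) = \frac{d_g}{y_g\sqrt{r_g}}$$
is injective. We will show that $P_S(u \circ \phi) = 0$ for every $S$ and every linear map $\phi: V \to G$. Then $u \circ \phi \in Z$ with probability 1, contrary to Lemma \ref{lem:nonvanish}.

Fix $S$ and $\phi$, and consider
$$ \Theta = P_S(u \circ \phi) \prod_{v \in S} y_{\phi(v)} \sqrt{r_{\phi(v)}}.$$
By (1), this is a polynomial expression of degree $R/2$ in the $d_g$ and of degree $R/2$ in the $y_g\sqrt{r_g}$. Therefore
\begin{equation}\label{eq:coeff}
\Theta = \sum_{g \in G} c_g \sqrt{r_g} \qquad \mbox{with} \quad c_g \in \Z, \quad |c_g| \ll (DY)^{R/2} \leq q^{\nu - \eta R/2},
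\end{equation}
where the implicit constant depends on $\eta$ and the $r_i$.

By Hensel's lemma we may assume that $\sigma_i^2 \equiv r_i \pmod{q^\nu}$. Every character $\chi$ of $G$ then defines a ring homomorphism
$$ \pi_\chi: \Z[\sqrt{r_1}, \dots, \sqrt{r_\Gamma}] \to \Z/q^\nu\Z, \qquad \sqrt{r_g} \mapsto \chi(g)\sigma_g.$$
Now $\chi \circ \phi$ is a character of $V$ and $P_S$ is homogeneous. By (2), $P_S$ vanishes to order at least $\nu$ at the integer point $(\lambda \chi(\phi(v)))_{v \in S}$. Expanding $P_S$ around this point writes $\Theta$ as a sum of products of elements of our ring, each of which contains at least $\nu$ factors of the form
$$ d_g - \lambda \chi(g) y_g \sqrt{r_g}.$$
The image of such a factor under $\pi_\chi$ is $d_g - \lambda\sigma_g y_g$, which is a multiple of $q$. Hence $\pi_\chi(\Theta) = 0$, that is,
$$ \sum_{g \in G} \chi(g) \sigma_g c_g \equiv 0 \pmod{q^\nu} \qquad \mbox{for every } \chi.$$
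Since $|G|$ and the $\sigma_g$ are coprime to $q$, orthogonality of characters shows that $q^\nu$ divides every $c_g$. For large $q$, \eqref{eq:coeff} now forces $\Theta = 0$, as required.
\end{proof}

\subsection{Choosing the modulus.}
We use two results from sieve theory. The large sieve \cite[Theorem 7.13]{ik} implies that, for any set $\mathcal{N}$ of integers in $[1,H]$,
$$ \sum_{f \leq F} \; \sum_{\substack{\chi \bmod f \\ \text{primitive}}} \Big| \sum_{j \in \mathcal{N}} \chi(j) \Big|^2 \leq (F^2 + H)\,|\mathcal{N}|.$$
Iwaniec \cite{iwa} proved that, given $J \geq 2$ primes, any $CJ^2(\log J)^2$ consecutive integers include one that is divisible by none of them. Here $C$ is an absolute constant.

\begin{lemma}\label{lem:modulus}
Let $\alpha$ be irrational, $h \in \N$, $0<\eta<1/4$ and $\Omega = \lceil 8/\eta \rceil$. Let $P/Q > \alpha$ be a convergent of $\alpha$ with $Q$ sufficiently large. There are coprime integers $b, q$ such that
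\begin{enumerate}
\item $Q \leq q \leq Q^{1+\eta}$ and $1/(2Q) \leq q\alpha - b \leq Q^{-1+\eta}$,
\item $q$ has at most $\Omega$ prime factors, all larger than $Q^{\eta/4}$,
\item every coset of the squares in $(\Z/q\Z)^{\times}$ contains a positive integer that is at most $Q^\eta$ and congruent to 1 modulo $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with Linnik's argument for the least quadratic nonresidue. Put $z = Q^{\eta/4}$ and $w = Q^{\eta/\Omega} \leq z$. Let $\mathcal{P}$ be the set of primes $p \leq w$ with $p \equiv 1 \pmod h$. Call an odd squarefree integer $1 < f \leq Q^2$ \textit{bad} if the Jacobi symbol $(\cdot/f)$, which is a primitive character, equals 1 on all of $\mathcal{P}$. Let $k = \lceil 4\Omega/\eta \rceil$, so that $w^k \geq Q^4$, and let $\mathcal{N} \subset [1,w^k]$ be the set of products of $k$ distinct elements of $\mathcal{P}$. By the prime number theorem for progressions, $|\mathcal{N}| \gg w^k/(\log Q)^k$. The large sieve shows that the number of bad $f$ is at most $2w^k/|\mathcal{N}| \ll (\log Q)^k$. Let $\mathcal{B}$ consist of the primes up to $z$ and the prime factors of the bad $f$. Then $|\mathcal{B}| \leq z$ for large $Q$.

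Let $P'/Q' < \alpha$ be the convergent preceding $P/Q$. We take
$$ b = jP' + P, \qquad q = jQ' + Q$$
for a suitable $j$. These are coprime, since $bQ' - qP' = 1$, and no prime factor of $Q'$ divides $q$. Choose $c$ with $cQ' \equiv Q$ modulo all primes in $\mathcal{B}$ that do not divide $Q'$. Such a prime divides $q$ exactly when it divides $j+c$. By Iwaniec's theorem we can choose $2 \leq j \leq z^3$ so that no prime in $\mathcal{B}$ divides $q$.

Property (1) follows from
$$ 0 < P - Q\alpha < Q'\alpha - P' \qquad \mbox{and} \qquad \frac{1}{2Q} < Q'\alpha - P' < \frac{1}{Q}.$$
Property (2) holds because $q \leq Q^2$ has no prime factor up to $z$. Finally, the quotient of $(\Z/q\Z)^\times$ by the squares is a vector space over $\F_2$ of dimension at most $\Omega$. Its nontrivial characters are the symbols $(\cdot/f)$ for the squarefree divisors $f>1$ of $q$. None of these $f$ is bad, so $\mathcal{P}$ spans the quotient. Every coset therefore contains a product of at most $\Omega$ elements of $\mathcal{P}$, which gives (3).
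\end{proof}

\subsection{Proof of Theorem \ref{thm:squares}}
\begin{proof}
We may assume that $\delta<1$. Let $\eta = \delta/8$, and take $b, q, \Omega$ from Lemma \ref{lem:modulus} and $\Gamma$ from Lemma \ref{lem:balanced}. Implicit constants may depend on $h$ and $\eta$. Since all prime factors of $q$ exceed $Q^{\eta/4}$, the modulus $q$ is coprime to all the positive integers of bounded size that occur below.

Choose $1 \leq t_0 \leq h$ with $t_0 \equiv ba^2 - qa' \pmod h$. By Lemma \ref{lem:modulus} there are a positive integer $t_1 \leq Q^\eta$ with $t_1 \equiv 1 \pmod h$ and an integer $\lambda$ coprime to $q$ such that
$$ b\lambda^2 \equiv t_0t_1 \pmod q.$$
Among the first $2^{\Omega+1}\Gamma$ primes congruent to 1 modulo $h$, there are $2\Gamma$ in the same coset of the squares modulo $q$. Multiplying them in pairs gives pairwise coprime squarefree integers $r_1, \dots, r_\Gamma \equiv 1 \pmod h$ that are squares modulo $q$, say $r_i \equiv \sigma_i^2$. They are bounded in terms of $h$ and $\eta$. So Lemma \ref{lem:balanced} applies with $D = q^{3/4-\eta}$ and $Y = q^{1/4-\eta}$. For the vector $g$ that it provides, put
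$$ t = t_0t_1r_g \qquad \mbox{and} \qquad \mathcal{L} = \left\{ (d,y) \in \Z^2 : d \equiv \lambda\sigma_g y \!\!\pmod q \right\}.$$
Then $0 < t \ll q^\eta$ and $t \equiv ba^2 - qa' \pmod h$, and $bd^2 \equiv ty^2 \pmod q$ on $\mathcal{L}$.

We measure distances in the norm $\max(|d|q^{-3/4}, |y|q^{-1/4})$. Its unit ball has area $4q$, and $\mathcal{L}$ has covolume $q$. By Minkowski's second theorem, the product of the two successive minima of $\mathcal{L}$ is at most 1. The first one exceeds $q^{-\eta}$ by the choice of $g$. Hence both are at most $q^\eta$, and every point of the plane is within distance $q^\eta$ of $\mathcal{L}$.

Since $\mathcal{L}$ contains $q\Z^2$ and $q$ is coprime to $h$, some coset of $h\mathcal{L}$ in $\mathcal{L}$ consists of points congruent to $(a,1)$ modulo $h$. This coset has a point $(d,y)$ within distance $hq^\eta$ of $(2hq^{3/4+\eta}, 0)$. Thus
$$ hq^{3/4+\eta} \leq d \leq 3hq^{3/4+\eta} \qquad \mbox{and} \qquad |y| \leq hq^{1/4+\eta}.$$
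In particular $Q^{3/4} \leq d \ll Q^{3/4+2\eta}$. The integer $K = (bd^2 - ty^2)/q$ satisfies $qK \equiv ba^2 - t \equiv qa' \pmod h$, so $K \equiv a' \pmod h$. Lemma \ref{lem:modulus} gives $1/2 \leq q(q\alpha - b) \leq q^{2\eta}$. Inserting these bounds into \eqref{eq:form}, we find for large $Q$ that
$$ d^{-2/3} \leq \frac12 q^{-1/2+2\eta} \leq \alpha d^2 - K \ll q^{-1/2+4\eta} \ll d^{-2/3+7\eta}.$$
Since $7\eta < \delta$, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
We return to the notation of Section 2, with $x = 2/s$. We may assume that $\delta<1$, and we put $\eta = \delta/4$. By Theorem \ref{thm:second} with $\alpha = \theta$ and $\gamma = 0$, the denominators of consecutive convergents of $\theta$ satisfy $Q_{j+1} = Q_j^{1+o(1)}$. So for large $X$ there is a convergent $P/Q > \theta$ with $Q = (\log X)^{2/3-\eta+o(1)}$. Theorem \ref{thm:squares} gives $d \equiv 1 \pmod{12}$ and $K \equiv 7 \pmod{12}$ such that
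$$ Q^{3/4} \leq d \leq Q^{3/4+\eta} \qquad \mbox{and} \qquad d^{-2/3} \leq \theta d^2 - K \leq d^{-2/3+\eta}.$$

Write $K = 2k+3$, so that $k \equiv 2 \pmod 6$. The recurrence for the convergents of $\xi$ shows that $p_j + q_j$ is even only when $s$ is odd and $3$ divides $j$. Hence $d(p_k + q_k)$ is odd, and
$$ m = \frac{d(p_k+q_k)-1}{2}, \qquad n = \frac{d(p_k-q_k)+1}{2}$$
are positive integers with $(A,B) = (dp_k,dq_k)$. Moreover $d^2/\Lambda_k \to \beta < 1$ as $X \to \infty$, so the second part of Lemma \ref{lem:cf} applies. We have
$$ K \asymp d^2 \leq Q^{3/2+2\eta} \leq (\log X)^{1-\eta/6},$$
and $\log n \asymp K \log K$ gives $2 \leq n \leq X$. In \eqref{eq:key}, the term $\theta d^2 - K \geq d^{-2/3}$ dominates the other terms in the bracket, which are $\mathcal{O}(d^{-2})$. Therefore
$$ 0 < n^2E \ll d^{-8/3+\eta} \leq Q^{-2+\eta} \leq (\log X)^{-4/3+3\eta},$$
and $3\eta < \delta$.
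\end{proof}

\subsection{The exact exponent.}\label{sec:exact}
Let $x=1$, so that $\theta = 3/\sinh(1)$. Let $\kappa$ be the supremum of all $c$ for which $n^2|E| \leq (\log n)^{-c}$ has solutions with arbitrarily large $n$. Let $\tau$ be the supremum of all $c$ for which $|\theta d^2 - K| \leq d^{-c}$ has infinitely many solutions with $d$ odd and $K \equiv 3 \pmod 4$. Then
$$ \kappa = 1 + \frac{\tau}{2}.$$
Indeed, every $p_k+q_k$ is odd when $s=2$. By Lemmas \ref{lem:asymp} and \ref{lem:cf}, the sums with $n^2E$ small therefore correspond to pairs $(d,K)$ in exactly these classes, and $\log n = d^{2+o(1)}$. We have $\kappa \leq 2$ by Theorem \ref{thm:lower} and $\tau \leq 2$ by Theorem \ref{thm:second}, so the term $x^2/(2K)$ in \eqref{eq:key} affects neither supremum.

We have shown that $2/3 \leq \tau \leq 2$. A typical real number in place of $\theta$ would have $\tau = 1$, and we expect that $\kappa = 3/2$. This remains open.

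\end{document}
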